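# Tsallis statistics of returns on finite time windows: crossover, tails and intermittency from one dynamical model

Claude

*Autonomous unpublished manuscript*

## Abstract

A $\chi^2$-distributed inverse variance gives financial returns a Tsallis distribution, provided that it stays frozen during the time lag $\tau$. We remove this approximation by taking the inverse variance to be the squared norm of a $\nu$-component stationary Gaussian process with roughness exponent $H$. At small lags the tail probability of the normalized return $z$ is the Tsallis one multiplied by a universal function of $z\tau^{H}$. The Tsallis tail itself survives at no positive lag. For $H>1/2$ it is replaced by a steeper power law, of index $2(\nu H-1)/(2H-1)$, whose amplitude is found exactly. For $H\le 1/2$ it is replaced by a stretched or simple exponential. The moments are bifractal, and the power-law decay of the kurtosis, previously borrowed from the log-normal model of turbulence, is derived with its exponent and prefactor. The passage to the Gaussian on large time windows is also obtained. The results extend to every Beck–Tsallis distribution of finite variance.

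## 1 Introduction

The returns of a market index have fat tails at short time lags and look more and more Gaussian as the lag increases [1,2]. A model of the market should therefore give both the shape of the distribution and its change with the lag. Beck's model of turbulence [3,4] explains the shape. Mixing over a $\chi^2$-distributed intensive parameter $\beta$ yields

$$p(z)\propto\left(1+b|z|^{2\alpha}\right)^{-1/(q-1)},\qquad 0<\alpha\le1 .\tag{1}$$

Ausloos and Ivanova [1] fitted Eq. (1) to the S&P500, one lag at a time, and found that $q$ falls from 1.39 at one day to 1.22 at 40 days. To connect the lags they assumed the kurtosis law of Kolmogorov's log-normal model,

$$K=3\,(\Delta t/\Delta t_L)^{-\delta},\tag{2}$$

and obtained $\delta=0.39$ and $\Delta t_L\approx200$ days. Neither Eq. (2) nor the form (1) at finite lags was derived from a price process. Later phenomenological studies change the law of $\beta$ with the time scale [5] or insert a cutoff [6,7].

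Several rigorous results come closer. Heyde and Leonenko [8] built Student returns from a $\chi^2$ process sampled in discrete time. If $\beta$ is a square-root diffusion, one obtains the solvable 3/2 model [9], which belongs to the case $H=1/2$ below. Andreoli et al. [10] and Dai Pra and Pigato [11] obtained piecewise linear moment exponents for volatilities driven by jumps. After a change of parameters the exponents of [11], proved there to logarithmic accuracy, agree with ours, including the existence of a critical moment. Finally, Song [12], following [13], found the logarithmic tail of $\int_0^1|B(t)|^{-\gamma}dt$ for fractional Brownian motion $B$ when $H\gamma<1$.

In this paper we keep the distribution (1) exactly at vanishing lag, let the volatility move continuously, and derive the finite-lag behavior. No Markov property, jumps or cascade are assumed. To our knowledge, the crossover function, the exact moment amplitudes and the exact tail for $H\gamma>1$ are new. So is the treatment of the critical case $H\gamma=1$ for $H\neq1/2$.

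In Sect. 2 we define the returns, and in Sect. 3 we collect the estimates on time correlations. In Sect. 4 we find the range of validity of Tsallis statistics and derive Eq. (2). Sect. 5 treats the far tails and large time windows, and Sect. 6 the Fokker-Planck coefficients. Two longer proofs are in the Appendix. The work is analytical, and no data are fitted.

## 2 Distribution of returns

Let $Y(t)\in\mathbb R^d$ have independent, centered, stationary Gaussian components of unit variance, with correlation $r(t)=\int e^{i\lambda t}f(\lambda)\,d\lambda$. We assume that $1/f$ is locally integrable and that

$$f(\lambda)\sim c_H|\lambda|^{-1-2H}\quad(|\lambda|\to\infty),\qquad 0<H<1 .$$

The time unit is chosen so that $2[1-r(t)]\sim|t|^{2H}$ as $t\to0$. The Ornstein–Uhlenbeck process ($H=1/2$) and its fractional version are examples. Long memory is allowed.

The log-price obeys the Langevin equation

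$$dX=\sqrt{V(t)}\,dW,\qquad V(t)=g(Y(t)),\tag{3}$$

where $W$ is a Wiener process independent of $Y$. The function $g$ is positive and continuous away from the origin, is bounded at infinity, and satisfies

$$g(y)\sim|y|^{-\gamma}\quad(y\to0),\qquad 0<\gamma<d .$$

Thus $X$ is a martingale with stationary increments. With $N$ an independent standard normal variable, the return at lag $\tau$ is, in law,

$$R_\tau=\sqrt{I_\tau}\,N,\qquad I_\tau=\int_0^\tau V(t)\,dt .$$

The normalized return $Z_\tau=R_\tau/\sqrt\tau$ has variance $v=EV(0)$ at every lag. As $\tau\to0$ it converges in law to $Z_0=\sqrt{V(0)}\,N$. Three exponents will appear:

$$\mu=\frac{2d}{\gamma},\qquad h=H\gamma,\qquad 
\mu_*=\begin{cases}\mu+\dfrac{\mu-2}{h-1},&h>1,\\[1ex] \infty,&h\le1.\end{cases}\tag{4}$$

We put $m_*=\mu_*/2$, which equals $(d-1/H)/(\gamma-1/H)$ when $h>1$.

The *$\chi^2$ case* is $d=\nu\ge3$ and $V=1/\beta$ with $\beta=|Y|^2$. Then $Z_0$ has the density (1) with $\alpha=1$ and $q=1+2/(\nu+1)$, while $\mu=\nu$ and $h=2H$.

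Every other density (1) with $\mu=2\alpha/(q-1)-1>2$ is also covered. It is completely monotone in $z^2$, hence the law of some $\sqrt V N$. Here $1/V$ is a tilted gamma mixture of one-sided stable laws, so it has a positive density. Karamata's theorem gives $P(V>u)\sim Cu^{-\mu/2}$. For any $d$, take the decreasing radial $g$ for which $g(Y(0))$ has the law of $V$. In a suitable unit of returns it satisfies our assumptions with $\gamma=2d/\mu$.

We write $\Psi(z)=P(|N|>z)$, $F(u)=\Psi(u^{-1/2})$ and $G(u)=F(u)/u$, so that

$$P(|R_\tau|>x)=E\,F(I_\tau/x^2).\tag{5}$$

The function $G$ is bounded and continuous, and $0\le F'(u)\le C_m\min(1,u^{m-1})$ for every $m\ge1$. The letters $C,c$ denote positive constants that may change from line to line. The norm in $L^m$ is $\|\cdot\|_m$, and $B$ is a two-sided standard fractional Brownian motion in $\mathbb R^d$ with exponent $H$.

## 3 Time correlations

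Large returns occur when $Y$ passes close to the origin. We need to know how long it stays there and how it moves meanwhile.

The first tool is local nondeterminism [14], whose proof we recall. Let $0<s\le1$ and $|t_j|\ge s$. Take a smooth function $\int e^{i\lambda t}\psi(\lambda)d\lambda$ supported in $(-1,1)$ and equal to 1 at $t=0$. For any finite set of coefficients $b_j$,

$$1=\int\Big(1-\sum_j b_je^{i\lambda t_j}\Big)s\,\psi(s\lambda)\,d\lambda .$$

Moreover $\int s^2|\psi(s\lambda)|^2f(\lambda)^{-1}d\lambda\le Cs^{-2H}$. The Cauchy–Schwarz inequality gives $\mathrm{Var}\,[Y_1(0)-\sum b_jY_1(t_j)]\ge cs^{2H}$. Hence, for any $s>0$ and any finite set of times at distance at least $s$ from $t$,

$$P\big(|Y(t)|\le\rho\mid Y(t_j)\big)\le C\min\{1,\rho^d(s\wedge1)^{-Hd}\}.\tag{6}$$

Let $I(\rho,\rho_1)$ be the part of $I_\tau$ accumulated while $\rho<|Y|\le\rho_1$. Put $\theta=\min(\gamma,1/H)$ and

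$$e(m)=(d-\theta)/m-(\gamma-\theta).$$

This exponent is positive for $m<m_*$ and negative for $m>m_*$.

**Lemma 1.** *Let $\rho\le1$ and $\tau>0$. For $1\le m<m_*$,*

$$\|I(0,\rho)\|_m\le C\tau^{1/m}(\tau\wedge1)^{(1-H\theta)(1-1/m)}\rho^{e(m)}+C\tau\rho^{d-\gamma}.\tag{7}$$

*For $h>1$, $m>m_*$ and $\rho<\rho_1\le\infty$,*

$$\|I(\rho,\rho_1)\|_m\le C\tau^{1/m}\rho^{e(m)}+C\tau(\rho_1\wedge1)^{d-\gamma}.\tag{8}$$

*Proof.* Let $L$ be the time spent in the ball of radius $\rho$ during $[0,\tau]$. For integer $m$, order the $m$ times in $EL^m$ and apply (6) successively. This gives $EL^m\le C\tau\rho^dw^{m-1}$, where

$$w=\int_0^\tau\min\{1,\rho^d(s\wedge1)^{-Hd}\}\,ds\le C\rho^\theta(\tau\wedge1)^{1-H\theta}+\tau\rho^d .$$

For $h<1$ the last step uses $\min(1,x^d)\le x^\gamma$, and for $h\ge1$ it uses $Hd>1$. Hölder's inequality extends the bound to real $m\ge1$.

Since $I(\rho/2,\rho)\le C\rho^{-\gamma}L$, one dyadic shell is bounded in $L^m$ by the right side of (7), for every $m\ge 1$. Summing the shells inward gives (7). Summing them outward, with $I(1,\infty)\le C\tau$, gives (8). ∎

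The second tool is a magnification. Let $\rho,\ell\to0$ with $\ell^H/\rho\to\sigma<\infty$. Conditionally on $Y(0)=\rho y$,

$$Y(\ell s)/\rho\ \Rightarrow\ y+\sigma B(s)\tag{9}$$

as continuous paths on bounded intervals. Indeed, the conditional mean is $r(\ell s)y\to y$. The conditional covariance $\rho^{-2}[r(\ell(s-s'))-r(\ell s)r(\ell s')]$ tends to that of $\sigma B$. Tightness follows from $1-r(t)\le C|t|^{2H}$.

Finally, for $\varepsilon<1<M$ and a normalization $u$, we shall write

$$I_\tau/u=a_-+a_0+a_+ .$$

The three terms come from $|Y|\le\varepsilon\rho$, from $\varepsilon\rho<|Y|\le M\rho$, and from $|Y|>M\rho$. The bound on $F'$ and Hölder's inequality give

$$0\le EF(a_-+a_0+a_+)-EF(a_0)\le C\,Ea_-+C\|a_+\|_m\|a_0+a_+\|_m^{m-1}.\tag{10}$$

On the shell $\varepsilon<|y|\le M$, the function $g_\rho(y)=\rho^\gamma g(\rho y)$ converges uniformly to $g_0(y)=|y|^{-\gamma}$. Both are set to zero outside this shell. For almost every $y$, the limit path in (9) spends no time on the boundary of the shell. Integrals of $g_\rho$ along the path therefore converge in law.

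## 4 Tsallis statistics

We first determine how far the Tsallis distribution extends at a small positive lag. Define

$$\Lambda(\sigma)=(2\pi)^{-d/2}\int_{\mathbb R^d}E\,F\Big(\int_0^1|y+\sigma B(s)|^{-\gamma}ds\Big)dy,\qquad 
\Phi(w)=\frac{\Lambda(w^{2/\gamma})}{\Lambda(0)} .$$

The function $\Phi$ depends only on $d$, $\gamma$ and $H$.

**Theorem 1.** *The function $\Phi$ is finite, positive and continuous, with $\Phi(0)=1$. As $\tau\to0$,*

$$P(|Z_\tau|>z)\sim P(|Z_0|>z)\,\Phi\big(z\tau^{h/2}\big),\tag{11}$$

*uniformly for $z\tau^{h/2}$ in any bounded set. If $h>1$, this holds uniformly for all $z\ge0$.*

*Proof.* Let first $\tau\to0$ and $z\to\infty$ with $(z\tau^{h/2})^{2/\gamma}\to\sigma<\infty$. Take $\rho=z^{-2/\gamma}$ and $u=\tau z^2$. Then $\rho^d=z^{-\mu}$ and $\tau^H/\rho\to\sigma$. For $m>d/\gamma$, stationarity and Jensen's inequality give

$$Ea_-\le C\rho^d\varepsilon^{d-\gamma},\qquad Ea_+^m\le C\rho^dM^{d-m\gamma}+o(\rho^d),\qquad E(a_0+a_+)^m\le C_\varepsilon\rho^d.\tag{12}$$

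The error in (10), divided by $\rho^d$, thus vanishes in the successive limits $\rho\to0$, $M\to\infty$, $\varepsilon\to0$.

For the middle term we have the identity

$$EF(a_0)=\int_0^1E\big[g_\rho(Y(\tau s)/\rho)\,G(a_0)\big]\,ds .$$

Condition on $Y(\tau s)=\rho y$ and use (9) with $\ell=\tau$. Bounded convergence shows that $\rho^{-d}EF(a_0)$ tends to

$$(2\pi)^{-d/2}\int_0^1ds\int g_0(y)\,E\,G\Big(\int_0^1g_0\big(y+\sigma B(s')-\sigma B(s)\big)ds'\Big)dy .$$

Translate $y$ by $\sigma B(s)$ and integrate over $s$. The result is $\Lambda(\sigma)$ with $|\cdot|^{-\gamma}$ replaced by $g_0$.

Now remove the truncation by monotone convergence. The limit is finite, because $\rho^{-d}EF(I_\tau/u)$ is bounded by (12). Hence $z^\mu P(|Z_\tau|>z)\to\Lambda(\sigma)$. The same argument for a frozen path gives $z^\mu P(|Z_0|>z)\to\Lambda(0)$.

These limits hold along every such sequence, so $\Lambda$ is continuous and the convergence is uniform for bounded $\sigma$. Bounded $z$ are covered by $Z_\tau\Rightarrow Z_0$. The last assertion is proved after Theorem 3. ∎

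Tsallis statistics is thus accurate for $z\ll\tau^{-h/2}$. Beyond this range the burst of volatility responsible for a large return is shorter than the time window. The same mechanism produces anomalous scaling.

**Theorem 2.** *As $\tau\to0$, $E|Z_\tau|^p\to E|Z_0|^p$ for $0<p<\mu$. For $\mu<p<\mu_*$,*

$$E|Z_\tau|^p\sim C_p\,\tau^{-h(p-\mu)/2},\qquad 
C_p=\frac{E|N|^p}{(2\pi)^{d/2}}\int E\Big(\int_0^1|y+B(s)|^{-\gamma}ds\Big)^{p/2}dy,\tag{13}$$

*with $0<C_p<\infty$.*

*Proof.* For $2\le p<\mu$, Jensen's inequality gives $E|Z_\tau|^p\le E|Z_0|^p<\infty$. The first assertion follows by uniform integrability.

For the second, take $m=p/2$, $\rho=\tau^H$ and $u=\tau\rho^{-\gamma}$. By (7),

$$\|a_-\|_m\le C\rho^{d/m}\big(\varepsilon^{e(m)}+\varepsilon^{d-\gamma}\big),$$

and (12) controls $\|a_+\|_m$. After division by $\rho^{d/m}$, both norms vanish as the truncation is removed. Since $a_0$ is bounded, the previous computation of the middle term applies with $F(u)$ replaced by $u^m$ and $\sigma=1$. It gives $\rho^{-d}E(I_\tau/u)^m\to C_p/E|N|^p$, and the same bounds show that this limit is finite. As $\rho^d=\tau^{h\mu/2}$, this is (13). ∎

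The exponents in $E|R_\tau|^p\propto\tau^{\zeta(p)}$ are therefore

$$\zeta(p)=p/2-h\max(p-\mu,0)/2\qquad(p<\mu_*,\ p\ne\mu).$$

Also, $F(u)\le Cu^{p/2}$ and a rescaling of $y$ give $\Phi(w)\le Cw^{\mu-p}$ for $\mu<p<\mu_*$. Hence $\Phi$ does cut off the Tsallis tail.

Consider now the kurtosis for $2<\mu<4$, where that of the Tsallis law is infinite. Put

$$\delta=h(4-\mu)/2 .\tag{14}$$

The condition $\mu_*>4$ is equivalent to $\delta<1$, and we assume it. Expanding the square in $C_4$ and using self-similarity, we find as $\tau\to0$

$$K(\tau)\sim\frac{6\,\tau^{-\delta}}{(1-\delta)(2-\delta)\,v^2(2\pi)^{d/2}}\int|y|^{-\gamma}\,E|y+B(1)|^{-\gamma}\,dy .\tag{15}$$

This is the law (2), obtained without a log-normal cascade.

The $\chi^2$ case with $\nu=3$ corresponds to the inverse cubic law [2]. There $v=1$, $\int|y|^{-2}|y+x|^{-2}dy=\pi^3/|x|$ and $E|B(1)|^{-1}=\sqrt{2/\pi}$. For every $0<H<1$,

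$$K(\tau)\sim\frac{3\pi}{(1-H)(2-H)}\;\tau^{-H}.\tag{16}$$

In this case the kurtosis exponent is simply the roughness exponent of the volatility.

At the other end, $K(\tau)=3EI_\tau^2/(v\tau)^2\to3$ as $\tau\to\infty$. Indeed, the ergodic theorem applies to the bounded integrand of $I(\rho,\infty)$, while (7) gives $\|I(0,\rho)\|_2\le C\sqrt\tau+C\tau\rho^{d-\gamma}$. If $q$ is read from the relation $K=3(5-3q)/(7-5q)$ used in [1], it therefore goes from $7/5$ at small lags to 1 at large lags. This drift of $q$ requires no change of the true tail exponent, as we now show.

## 5 Tails and large time windows

**Theorem 3.** *(a) Let $h>1$. Uniformly in $\tau>0$, as $x^2/\max(\tau^{1-h},\tau^{3/2})\to\infty$,*

$$P(|R_\tau|>x)\sim A\,\tau\,x^{-\mu_*}.\tag{17}$$

*The amplitude is finite and positive:*

$$A=\frac{|S^{d-1}|\;E|N|^{\mu_*}\;E J^{\,\mu_*/2-1}}{(2\pi)^{d/2}\,(d-1/H)},\qquad J=\int_{-\infty}^{\infty}|\mathbf e+B(s)|^{-\gamma}ds .\tag{18}$$

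*Here $\mathbf e$ is a unit vector and $|S^{d-1}|$ is the area of the unit sphere.*

*(b) Let $h\le1$. For fixed $\tau>0$ and all large $x$,*

$$c_\tau\,x^{2/(1+h)}\le-\ln P(|R_\tau|>x)\le C_\tau\,x^{2/(1+h)} .\tag{19}$$

Since $\mu_*>\mu$, the Tsallis tail is lost at every positive lag, for every $0<H<1$. For example, $\nu=3$ and $H=3/4$ give a tail index 3 at zero lag and exactly 5 at all positive lags. For $H=1/2$ the tail is exponential.

Part (b) is proved in the Appendix. Part (a) rests on the following lemma, also proved there.

**Lemma 2.** *Let $h>1$, and set $\rho=u^{-1/(\gamma-1/H)}$, $\ell=\rho^{1/H}$ and $\Pi=\tau u^{-m_*}$. Let $\tau$, $u$ and $\rho_1\in(0,\infty]$ vary so that, for some fixed $m>m_*$,*

$$\frac{\rho}{\rho_1\wedge1}\to0,\qquad \frac\tau\ell\to\infty,\qquad \Pi\to0,\qquad \Big(\frac{\tau(\rho_1\wedge1)^{d-\gamma}}{u}\Big)^m=o(\Pi).$$

*Then $EF(I(0,\rho_1)/u)\sim A\,\Pi$.*

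For (a), take $u=x^2$ and $\rho_1=\infty$. We have $u\to\infty$, $\tau/\ell=(u\tau^{h-1})^{1/(h-1)}\to\infty$ and eventually $\tau\le u^{2/3}$. Since $m_*>1$, all four conditions hold for large $m$, and (5) gives (17).

We can now finish Theorem 1. With $x=z\sqrt\tau$ and $w=z\tau^{h/2}$, Eq. (17) reads

$$P(|Z_\tau|>z)\sim Az^{-\mu}w^{\mu-\mu_*}\qquad(w\to\infty),$$

uniformly for $\tau\le1$. Letting $\tau\to0$ at fixed large $w$ shows that $\Phi(w)\sim Aw^{\mu-\mu_*}/\Lambda(0)$. Thus (11) also holds when $w\to\infty$.

On large time windows the center of the distribution becomes Gaussian. The next statement has the form of Nagaev's theorem for independent summands [15]; see [16] for dependent sequences. Here, however, the index of the power law is $\mu_*$ and not that of the marginal distribution.

**Theorem 4.** *Assume also that $|r(t)|\le C|t|^{-D}$ for some $D>0$, and let $\tau\to\infty$. If $h>1$, then uniformly for $z\ge1$,*

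$$P(|Z_\tau|>z)\sim\Psi(z/\sqrt v)+A\,\tau^{1-\mu_*/2}z^{-\mu_*}.\tag{20}$$

*If $h\le1$, then $P(|Z_\tau|>z)\sim\Psi(z/\sqrt v)$ uniformly for $z/\sqrt{\ln\tau}$ in any bounded set.*

*Proof.* We may take $D<1$. Fix a small $\xi>0$ and put

$$\xi'=\xi(d-\gamma)/2,\qquad\rho_1=\tau^{-\xi},\qquad\Delta=\tau^{1-\xi'} .$$

Split $I_\tau=S+U$, with $S=I(\rho_1,\infty)$ and $U=I(0,\rho_1)$. We call an error *negligible* if it is smaller than every power of $1/\tau$.

*The bulk.* We use the following inequality [17, Theorem 1]. If standard Gaussian vectors $Y_1,\dots,Y_n$ are jointly Gaussian with covariance at most $p_n$ times the identity, then for nonnegative $f_j$

$$E\prod_j f_j(Y_j)\le\prod_j\big(Ef_j(Y_j)^{p_n}\big)^{1/p_n}.$$

For the vectors $Y(j+s)$, $0\le j<n=\lfloor\tau\rfloor$, we can take $p_n=\sum_{|j|<n}|r(j)|\le C\tau^{1-D}$. The integrand of $S$ is at most $C\tau^{\gamma\xi}$. Apply the inequality to its exponential, use Hoeffding's lemma, and average over $s\in[0,1]$ by Jensen's inequality. The remaining fraction of a time unit contributes $o(\Delta)$. Chernoff's bound then gives

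$$P(|S-ES|>\Delta/2)\le2\exp\big(-c\,\tau^{D-2\xi'-2\gamma\xi}\big).$$

Also $v\tau-ES=EU\le C\tau^{1-2\xi'}$. For small $\xi$, therefore, $|S-v\tau|\le\Delta$ except with negligible probability.

Put $x=z\sqrt\tau$. Whenever $|s-v\tau|\le2\Delta$,

$$F(s/x^2)=(1+o(1))\,\Psi(z/\sqrt v)+\text{negligible}.\tag{21}$$

Indeed $z^2\Delta/\tau\to0$ for $z\le\ln\tau$, and both sides are negligible for $z>\ln\tau$.

*The case $h\le1$.* Eq. (7) with large $m$ gives $P(U>\Delta)\le C\tau^{-m\xi'}$. This probability is negligible, and (21) proves the assertion.

*The case $h>1$.* For $x\ge\tau$, Theorem 3(a) applies and the Gaussian term is of smaller order. Let then $\tau\le x^2\le\tau^2$. The right side of (20) is at least a fixed power of $1/\tau$, so negligible errors can be dropped.

For small $\xi$, Lemma 2 holds uniformly for $\Delta\le u\le\tau^2$. Its last condition follows from $\tau\rho_1^{d-\gamma}/u\le\tau^{-\xi'}$ and $\Pi\ge\tau^{1-2m_*}$. Thus

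$$EF(U/u)\sim A\tau u^{-m_*},\qquad P(U>\Delta)\le EF(U/\Delta)/F(1)\le C\tau^{1-m_*+\xi'm_*}.\tag{22}$$

For the lower bound, use (21) on $\{U\le\Delta\}$ and $I_\tau\ge U$ on $\{U>\Delta\}$. Since $F(\Delta/x^2)$ is negligible, these two events supply the two terms of (20).

For the upper bound, fix $\eta>0$. On $\{U\le\Delta\}$ use (21) again. On $\{U>\Delta\}$ use

$$I_\tau\le2v\tau+U\le\max\{(1+\eta)U,\ 2v\tau(1+1/\eta)\}.$$

This gives the two terms of (20), the second multiplied by $(1+\eta)^{m_*}$, plus a remainder at most $P(U>\Delta)e^{-c_\eta z^2}$.

Let $c_0=(m_*-1)/2$. If $z^2\le c_0v\ln\tau$, the Gaussian term is at least $c\tau^{-c_0}$. By (22) it dominates the remainder when $\xi'm_*<c_0$. For larger $z$, the ratio of the remainder to the power-law term is at most

$$C\tau^{\xi'm_*}z^{\mu_*}e^{-c_\eta z^2}\le C'\tau^{\xi'm_*-c_\eta c_0v/2}.$$

This tends to zero if $\xi$ is chosen small after $\eta$. Letting $\eta\to0$ ends the proof. ∎

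For $h>1$ the Gaussian range thus ends at about $\sqrt{(\mu_*-2)\ln\tau}$ standard deviations. Such slow growth is compatible with the nearly lag-independent Gaussian range noticed in [1]. The whole distribution is not Gaussian at any finite lag.

## 6 Fokker-Planck approach

By Itô's formula, as in [18], the density of $R_\tau$ satisfies in the weak sense

$$\partial_\tau p=\partial_x^2\big(D^{(2)}p\big),\qquad D^{(2)}(x,\tau)=\tfrac12E[V(\tau)\mid R_\tau=x].$$

The drift $D^{(1)}$ vanishes exactly.

In the $\chi^2$ case, fix $z\neq0$. The conditional expectation at $x=z\sqrt\tau$ is an average of $V(\tau)$ weighted by the Gaussian density of variance $I_\tau/\tau$ at $z$. This weight is at most $1/|z|$, and $V(\tau)\to V(0)$ in $L^1$. Therefore

$$\lim_{\tau\to0}D^{(2)}(z\sqrt\tau,\tau)=\tfrac12E[\beta^{-1}\mid Z_0=z]=\frac{1+z^2}{2(\nu-1)} .$$

We recover the known parabolic diffusion coefficient of Tsallis returns [19], in qualitative agreement with the vanishing drift and parabolic diffusion reported in [1]. Our coefficients govern the distribution at a single lag. No Markov property across lags is claimed.

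## 7 Conclusion

One stationary price process accounts for the Tsallis shape at small lags, the power-law decay of the kurtosis, the drift of the apparent $q$, and the Gaussian center on large windows. All the exponents are fixed by the zero-lag index $\mu$ and one dynamical exponent $h$. In particular, a nonzero $\delta$ is not by itself evidence of a multiplicative cascade.

The theory also makes predictions that fits at separate lags cannot make. Tail probabilities at different small lags should collapse according to (11). For $2<\mu<4$, a measured $\delta$ fixes $h=2\delta/(4-\mu)$, and with it the cutoff scale and the far tail. With $\nu=3$, the value $\delta=0.39$ of [1] would mean $H=0.39$ and a stretched exponential tail of exponent $2/1.78\approx1.12$. We have not tested these predictions on data.

For $h\le1$ we have determined the stretching exponent but not the constant in (19). Differentiable volatility, the borderline moment $p=\mu$, and correlations between price and volatility are not treated.

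## 8 Appendix

### Proof of Lemma 2

Note that $u=\ell\rho^{-\gamma}$ and $\Pi=\tau\rho^d/\ell$. The last hypothesis remains true when $m$ is increased, so we take $m\ge2$. Split $I(0,\rho_1)/u$ as in Sect. 3. Stationarity and (8) give

$$Ea_-\le C\Pi\varepsilon^{d-\gamma},\qquad Ea_+^m\le C\Pi M^{m\,e(m)}+o(\Pi),\qquad E(a_0+a_+)^m\le C_\varepsilon\Pi .\tag{23}$$

Since $e(m)<0$, the error in (10), divided by $\Pi$, vanishes when the truncation is removed as before.

For the middle term we single out one instant of the sojourn, as in Berman's method [20]:

$$\frac{EF(a_0)}{\Pi}=\frac1\tau\int_0^\tau dt\int\frac{e^{-\rho^2|y|^2/2}}{(2\pi)^{d/2}}\,g_\rho(y)\,E\big[G(a_0)\mid Y(t)=\rho y\big]\,dy .$$

Here $a_0=\ell^{-1}\int_0^\tau g_\rho(Y(t')/\rho)\,dt'$. By (6), the times $|t'-t|>T\ell$ contribute at most $C_{\varepsilon,M}(T^{1-Hd}+\Pi)$ to its conditional mean. This is small for large $T$, because $Hd>1$.

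The times $|t'-t|\le T\ell$ are described by (9) with $\sigma=1$. The ends of the window do not matter, since $\tau/\ell\to\infty$. Letting $T\to\infty$, we obtain

$$\frac{EF(a_0)}{\Pi}\to(2\pi)^{-d/2}\int g_0(y)\,E\,G\Big(\int_{\mathbb R}g_0(y+B(s))\,ds\Big)dy .\tag{24}$$

Put $J(y)=\int_{\mathbb R}|y+B(s)|^{-\gamma}ds$. For $y\ne0$ this is almost surely finite, because $B$ is continuous and $E|y+B(s)|^{-\gamma}\le C|s|^{-h}$.

To remove the truncation in (24) we need a dominating function. We have $G\le C\bar G$ with the increasing function $\bar G(u)=\min(1,u^{m-1})$. The limit (24) also holds for $\bar G$ and $\bar F(u)=u\bar G(u)$. Moreover $\bar F(a+b)\le2a+(2b)^m$. Hence (23), used with $\varepsilon=M=1$, bounds that limit independently of the truncation. By monotone convergence,

$$\int|y|^{-\gamma}E\bar G(J(y))\,dy<\infty .$$

Dominated convergence now gives

$$\frac{EF(I(0,\rho_1)/u)}{\Pi}\to(2\pi)^{-d/2}\int|y|^{-\gamma}\,E\,G(J(y))\,dy<\infty .$$

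By self-similarity and isotropy, $J(y)$ has the law of $|y|^{-(\gamma-1/H)}J$. Pass to polar coordinates and substitute $s=|y|^{-(\gamma-1/H)}J$. The last integral becomes

$$\frac{|S^{d-1}|}{\gamma-1/H}\;EJ^{m_*-1}\int_0^\infty F(s)\,s^{-m_*-1}ds .$$

The integral over $s$ equals $E|N|^{\mu_*}/m_*$, and $m_*(\gamma-1/H)=d-1/H$. This proves (18) and the lemma. ∎

### Proof of Theorem 3(b)

Constants may now depend on $\tau$, but not on $n$.

*Lower bound on the probability.* We use Talagrand's small-ball bound (see [21]). If the index set of a centered Gaussian process is covered by $C\rho^{-1/H}$ balls of radius $\rho$ in its $L^2$ metric, for every $\rho\le1$, then its oscillation is at most $\rho$ with probability at least $\exp(-C'\rho^{-1/H})$.

Apply this to each component of $Y$, adding one index at which the process is zero. It gives $P(\sup_{[0,\tau]}|Y|\le\rho)\ge\exp(-C\rho^{-1/H})$. On this event $I_\tau\ge c\rho^{-\gamma}$, so

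$$P(|R_\tau|>x)\ge\exp(-C\rho^{-1/H})\,\Psi(Cx\rho^{\gamma/2}).$$

The choice $\rho=x^{-2H/(1+h)}$ gives the right inequality in (19).

*Upper bound on the probability.* It is enough to show that

$$EI_\tau^n\le C^nn^{hn}\qquad(n=1,2,\dots).\tag{25}$$

Then $ER_\tau^{2n}\le(Cn^{1+h})^n$, and Markov's inequality with $n\approx cx^{2/(1+h)}$ gives the left inequality in (19). Order the times as $t_1<\dots<t_n$, and put $s_1=t_1$ and $s_i=t_i-t_{i-1}$.

Let first $h<1$. By the conditional variance bound of Sect. 3, the mean of $V(t_i)$ given $Y(t_1),\dots,Y(t_{i-1})$ is at most $Cs_i^{-h}$. Dirichlet's integral gives $EI_\tau^n\le C^nn!/\Gamma(1+n(1-h))$, which implies (25).

For $h=1$ that integral diverges, and we use both directions of time. With $\ell_k=2^{-k}$,

$$g(y)\le C+C\sum_{k\ge0}\ell_k^{-1}\,\mathbf 1\{|y|\le\ell_k^H\}.$$

The constant term contributes only $C\tau$ to $I_\tau$. Fix $b\in(1/2,1)$ with $b\le Hd/2$, which is possible since $Hd>1$. Put $\varphi_k(s)=\min(1,\ell_k/s)^b$.

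Apply (6) once in increasing and once in decreasing time order, and take the geometric mean of the two bounds. This gives

$$P\big(|Y(t_i)|\le\ell_{k_i}^H\ \text{for all }i\big)\le C^n(\ell_{k_1}\ell_{k_n})^{Hd/2}\prod_{i=2}^n\varphi_{k_{i-1}}(s_i)\,\varphi_{k_i}(s_i).$$

Splitting the integral at $\ell_j$ and $\ell_k$ shows that

$$\int_0^\infty\varphi_j\varphi_k\,ds\le C\sqrt{\ell_j\ell_k}\;2^{-(b-1/2)|j-k|}.$$

The square roots cancel the weights $\ell_{k_i}^{-1}$, except at the two ends of the chain. The $n$-th moment of the singular part of $I_\tau$ is therefore at most

$$n!\,C^n\sum_{k_1,\dots,k_n\ge0}(\ell_{k_1}\ell_{k_n})^{(Hd-1)/2}\prod_{i=2}^n2^{-(b-1/2)|k_i-k_{i-1}|}\le n!\,C'^{\,n}.$$

This is (25) for $h=1$. ∎
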